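\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\Id{\mathrm{Id}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Sharp moment conditions and complete expansions\\ in nonlocal spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider, as $\ve\to0$, the lowest eigenvalues of the operators
$$
\mathcal L_\ve\rho=-\frac1{\ve^d}\int_\Omega K\Bigl(\frac{x-y}{\ve}\Bigr)\rho(y)\,dy+a(x)\rho(x)
$$
when $a$ has a nondegenerate minimum at a boundary point $x_0$ of $\Omega\subset\R^d$. For radial, compactly supported $C^2$ kernels, V.~Rybalko and A.~Rybalko obtained an expansion $\lambda^{(k)}_\ve=a(x_0)-1+\ve^{2/3}\Lambda_0+\ve(\mu^{(k)}-\alpha q_0)+o(\ve)$. We allow $K$ to be any even probability density with finite second moment. We prove that this expansion holds if and only if the third moment of $K$ in the normal direction is finite, and we find the term that replaces $\ve\alpha q_0$ when it is infinite. For smooth $a$ and $\partial\Omega$, and for rapidly decaying kernels that are either radial or smooth, we obtain a complete expansion in powers of $\ve^{1/6}$. The first new term has order $\ve^{4/3}$ and is computed explicitly. The proofs rest on the Wiener--Hopf factorization, which turns the nonlocal energy on the half-line into a Dirichlet integral.
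\end{abstract}

\section{Introduction}

The subject of this paper is the bottom of the spectrum of the operators
\begin{equation}\label{L}
\mathcal L_\ve\rho=-\frac1{\ve^d}\int_\Omega K\Bigl(\frac{x-y}{\ve}\Bigr)\rho(y)\,dy+a(x)\rho(x),\qquad \rho\in L^2(\Omega),
\end{equation}
for small $\ve>0$. In population models $K$ is the law of a dispersal jump, $\ve$ is the length of a typical jump, and the lowest eigenvalue decides whether the population persists \cite{HMMV}, \cite{BCV}.

This eigenvalue tends to the minimum of $m=a-1$, see \cite{BCV}, \cite{PR}. Finer asymptotics were found by V.~Rybalko and A.~Rybalko \cite{RR}. They treat an interior minimum for continuous radial kernels with finite second moment. Their main result, \cite[Theorem 2.2]{RR}, concerns a minimum on the boundary. The eigenfunctions then live on the scale $\ve^{2/3}$ in the normal direction and $\ve^{1/2}$ in the tangential ones, and the eigenvalues are determined up to $o(\ve)$. That theorem requires a radial $C^2$ kernel with compact support and $K(0)>0$, and a $C^3$ boundary. Its proof is written out for $d=2$. The local counterpart is the confined Stark effect, for which a three-term formula with remainder $O(\ve^{4/3})$ is proved in \cite{CKPRS}, where the possibility of a full expansion is also pointed out. The leading Airy behavior is known as well for lattice random walks with exponential moments, kept above a wall by a weak potential \cite{ISV}.

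We answer two questions raised by \cite{RR}. The first is whether the boundary formula holds under the second moment condition that suffices in the interior. It does not: the exact condition is finiteness of the third moment in the normal direction. Smoothness, radial symmetry and compact support of $K$ are all unnecessary, and a $C^2$ boundary is enough. With only a second moment we still determine the eigenvalues up to $o(\ve)$, in terms of one eigenvalue of a half-line problem, and we find the anomalous term produced by heavy tails. The second question is what the remainder $o(\ve)$ contains. For smooth data we expand it to all orders and compute its leading term.

The two scales and the boundary layer ansatz with a shifted Airy function are taken from \cite{RR}. Multiscale expansions of a similar type for differential operators can be found in \cite{DR}. The factorization we use, and the constant $q_0$, known as the extrapolation length, go back to Spitzer \cite{Sp}; see also \cite{Fe}, \cite{GL}. A correction of the same nature occurs in Widom's work \cite{Wi} on extreme eigenvalues of Toeplitz and truncated convolution operators. To handle rough kernels with heavy tails we do not divide by an approximate ground state, as is done in \cite{RR}. We project onto the exact ground state of the half-line problem, in the manner of the Born--Oppenheimer method, and straighten the boundary by a shear that commutes with Fourier multipliers in the normal variable. Localization is done by the IMS method \cite{Si}.

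Section \ref{s2} contains the assumptions and the results. Section \ref{s3} is devoted to the half-line problem. The reduction to this problem is carried out in Section \ref{s4}, which completes the proofs of Theorems \ref{T1} and \ref{T2}. The complete expansion, Theorem \ref{T3}, is constructed in Section \ref{s5}.

\section{Problem setup and main results}\label{s2}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded domain, and write $x=(x',x_d)$. The kernel satisfies
\begin{equation}\label{K}
K\ge0,\quad K(-z)=K(z),\quad \int K\,dz=1,\quad \int z\otimes z\,K\,dz=\theta\,\Id,\quad\theta<\infty .
\end{equation}
The last condition only means that the second moment is finite. Isotropy of the covariance is automatic for radial kernels, and in general it is achieved by a linear change of the variable $x$.

We assume that $m=a-1\in C(\overline\Omega)$ attains its minimum only at the point $0\in\partial\Omega$. Near this point $m$ is $C^2$ up to the boundary and $\Omega=\{x_d>f(x')\}$, where $f\in C^2$, $f(0)=0$, $\nabla f(0)=0$. The minimum is nondegenerate in the sense of \cite{RR}:
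\begin{equation}\label{nd}
\alpha:=\partial_{x_d}m(0)>0,\qquad B:=\alpha D^2f(0)+D^2_{x'}m(0)>0 .
\end{equation}
These conditions on $\Omega$ and $m$ are in force throughout. We denote by $\lambda_\ve^{(1)}\le\lambda^{(2)}_\ve\le\dots$ the min-max values of $\mathcal L_\ve$. The integral operator in \eqref{L} is compact, so those below $m(0)+1$ are eigenvalues.

Let $I(\xi)=\int K(z',\xi)\,dz'$ be the normal marginal of $K$. Three model operators enter the results:
\begin{align*}
H_\ve u&=u-\int_0^\infty I(\xi-\zeta)u(\zeta)\,d\zeta+\alpha\ve\xi u&&\text{in }L^2(\R_+),\\
\mathcal A\phi&=-\tfrac\theta2\phi''+\alpha q\phi,\quad \phi(0)=0,&&\text{in }L^2(\R_+),\\
\mathcal L_0\psi&=-\tfrac\theta2\Delta\psi+\tfrac12(Bt\cdot t)\psi&&\text{in }L^2(\R^{d-1}).
\end{align*}
Let $E_\ve$ be the bottom of the spectrum of $H_\ve$. Let $\Lambda_0<\Lambda_1<\dots$ be the eigenvalues of the Airy operator $\mathcal A$, and $\phi_0>0$ its normalized ground state. Thus $\Lambda_0=(\theta/2)^{1/3}\alpha^{2/3}|\eta_1|$, where $\eta_1$ is the first zero of $\mathrm{Ai}$. Let $\mu^{(1)}\le\mu^{(2)}\le\dots$ be the eigenvalues of $\mathcal L_0$. Functions on a half-line, a half-space or $\Omega$ are always extended by zero.

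\begin{thm}\label{T1}
Assume \eqref{K}. Then for every fixed $k$
\begin{equation}\label{red}
\lambda_\ve^{(k)}=m(0)+E_\ve+\ve\mu^{(k)}+o(\ve).
\end{equation}
Let $\rho^{(k)}_\ve$ be corresponding real orthonormal eigenfunctions, and extend $f$ continuously to $\R^{d-1}$. Every sequence $\ve\to0$ has a subsequence along which
$$
\rho_\ve^{(k)}-\ve^{-\frac{d-1}4-\frac13}\,\psi^{(k)}\Bigl(\frac{x'}{\ve^{1/2}}\Bigr)\phi_0\Bigl(\frac{x_d-f(x')}{\ve^{2/3}}\Bigr)\to0\quad\text{in }L^2(\R^d),
$$
where the $\psi^{(k)}$ are orthonormal and $\mathcal L_0\psi^{(k)}=\mu^{(k)}\psi^{(k)}$.
\end{thm}

To describe $E_\ve$, consider the random walk started at $0$ whose steps have density $I$. Let $F$ be the law of its first positive position. Set
\begin{gather}
q_0=\frac{\int\xi^2F(d\xi)}{2\int\xi\,F(d\xi)}\in(0,\infty],\qquad D_\ve=\int_\R I(\xi)\,\Theta(\ve^{1/3}\xi)\,d\xi,\label{q0}\\
\Theta(t)=\frac{t^2}2\|\phi_0'\|^2-\frac12\|\phi_0(\cdot-t)-\phi_0\|^2_{L^2(\R)}.\notag
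\end{gather}
The main result is the following.

\begin{thm}\label{T2}
Assume \eqref{K} and fix $k$.
\begin{itemize}
\item[(i)] If $\int|z_d|^3K\,dz<\infty$, then $q_0<\infty$ and
\begin{equation}\label{three}
\lambda_\ve^{(k)}=m(0)+\ve^{2/3}\Lambda_0+\ve(\mu^{(k)}-\alpha q_0)+o(\ve).
\end{equation}
\item[(ii)] If $\int|z_d|^3K\,dz=\infty$, then $D_\ve/\ve\to\infty$, $D_\ve/\ve^{2/3}\to0$ and
$$
\lambda_\ve^{(k)}=m(0)+\ve^{2/3}\Lambda_0-(1+o(1))D_\ve .
$$
\end{itemize}
\end{thm}

We shall see that $\Theta(t)\asymp t^2\min(1,|t|)$, and that $\Theta(t)\sim\frac{\alpha}{6\theta}|t|^3$ as $t\to0$. Hence, if $I(\xi)\sim c|\xi|^{-1-\gamma}$ at infinity, then
$$
D_\ve\sim 2c\,\ve^{\gamma/3}\int_0^\infty\frac{\Theta(t)}{t^{1+\gamma}}\,dt\quad(2<\gamma<3),\qquad D_\ve\sim\frac{c\alpha}{9\theta}\,\ve|\ln\ve|\quad(\gamma=3).
$$
For radial kernels the picture needs no a priori moment assumption.

\begin{cor}\label{C}
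Let $K$ be any radial probability density. Then $\lambda_\ve^{(k)}=m(0)+O(\ve^{2/3})$ if and only if $\int|z|^2K\,dz<\infty$. Moreover, $\lambda^{(k)}_\ve=m(0)+c\,\ve^{2/3}+O(\ve)$ for some constant $c$ if and only if $\int|z|^3K\,dz<\infty$.
\end{cor}

\begin{rem}\rm
For the kernels of \cite{RR}, $q_0$ is the constant defined there (see Remark \ref{same}). Theorem 2.2 of \cite{RR} is printed with $+\alpha q_0$. The correct sign is minus, as in the ansatz of \cite[Section 4.1]{RR}. In case (i) the constant can be computed from the classical formula $q_0=-\frac1\pi\int_0^\infty p^{-2}\ln\bigl(2(1-\hat I(p))/(\theta p^2)\bigr)dp$, see \cite{Sp}, \cite{GL}. We do not use this formula.
\end{rem}

\begin{thm}\label{T3}
Assume \eqref{K}, and let $f$ and $m$ be $C^\infty$ near the origin. Suppose that $K$ is either radial with all moments finite, or belongs to the Schwartz class. Then for every $k$ there are numbers $c_n^{(k)}$ such that for every $N\ge8$
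$$
\lambda_\ve^{(k)}=m(0)+\ve^{2/3}\Lambda_0+\ve(\mu^{(k)}-\alpha q_0)+\ve^{4/3}\Lambda_*+\sum_{n=9}^{N}c_n^{(k)}\ve^{n/6}+O(\ve^{(N+1)/6}).
$$
Here, with $\beta=\nabla_{x'}\partial_{x_d}m(0)$ and $\theta_4=\int z_d^4K\,dz$,
\begin{equation}\label{Lstar}
\Lambda_*=\Lambda_0^2\left(\frac{4\,\partial^2_{x_d}m(0)}{15\alpha^2}-\frac{2\,B^{-1}\beta\cdot\beta}{9\alpha^2}-\frac{\theta_4}{30\theta^2}\right).
\end{equation}
If $\mu^{(k)}$ is simple, in particular if $k=1$ or $d=2$, then $c^{(k)}_n=0$ for odd $n$.
\end{thm}

Theorem \ref{T3} covers every kernel admitted in \cite[Theorem 2.2]{RR}. For affine $m$ we have $\Lambda_*<0$, so the order $\ve^{4/3}$ of the remainder in \eqref{three} cannot be improved. We do not determine the minimal hypotheses for the individual terms beyond \eqref{three}.

From now on $m(0)=0$ and $h=\ve^{1/3}$. We write $\hat u$ for the unitary Fourier transform of an $L^2$ function, and $\hat K(p)=\int e^{-ip\cdot z}K\,dz$ for probability laws. By \eqref{K}, the symbol $\omega=1-\hat K$ has bounded continuous first and second derivatives, $D^2\omega(0)=\theta\,\Id$, and
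\begin{equation}\label{om}
c\min(1,|p|^2)\le\omega(p)\le\tfrac\theta2|p|^2 .
\end{equation}
In the variable $y=x/\ve$ the quadratic form of $\mathcal L_\ve$ becomes
$$
\mathcal F_\ve(u)=Q(u)+\int m(\ve y)u^2dy,\qquad Q(u)=\int\omega|\hat u|^2dp=\frac12\iint K(z)|u(y+z)-u(y)|^2dy\,dz,
$$
on $L^2(\Omega/\ve)$. For a bounded Lipschitz function $\chi$ we have the localization identity
\begin{equation}\label{ims}
Q(\chi u)-Q(u,\chi^2u)=\frac12\iint K(z)\bigl(\chi(y+z)-\chi(y)\bigr)^2u(y)u(y+z)\,dy\,dz=O(\mathrm{Lip}(\chi)^2)\|u\|^2 .
\end{equation}
The same relations hold in one dimension for $\omega_1(p)=\omega(0,p)=1-\hat I(p)$ and $Q_1(u)=\int\omega_1|\hat u|^2dp$.

\section{Ground state of the half-line operator}\label{s3}

\subsection{Reduction to a local energy}

We use the following classical result \cite[Sections XVIII.3 and XVIII.5]{Fe}, \cite{Sp}. If $I$ is an even probability density with variance $\theta<\infty$, then $F$ is a probability measure on $(0,\infty)$ with mean $\ell=\sqrt{\theta/2}$, and
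\begin{equation}\label{WH}
1-\hat I=|1-\hat F|^2 .
\end{equation}
Consider the probability density $G(\xi)=\ell^{-1}F(\xi,\infty)$ on $\R_+$, and its tail $\bar G(\xi)=\int_\xi^\infty G$. The mean of $G$ is $q_0$, and $1-\hat F=i\ell p\,\hat G$. By \eqref{WH} and \eqref{om},
\begin{equation}\label{G}
\omega_1(p)=\tfrac\theta2p^2|\hat G(p)|^2,\qquad|\hat G(p)|\asymp(1+|p|)^{-1}.
\end{equation}
Put
$$
\eta(h)=\int\min(1,h\xi)G(\xi)\,d\xi=h\int_0^{1/h}\bar G\,d\xi,\qquad\|v\|_h^2=\|v\|^2+h^{-2}\|v'\|^2 .
$$
As $h\downarrow0$ we have $\eta(h)\to0$ and $\eta(h)/h\uparrow q_0$.

\begin{lem}\label{LT}
The operator $Tu=G*u$ is an isomorphism of $L^2(\R_+)$ onto $H^1_0(\R_+)$, and $Q_1(u)=\frac\theta2\|(Tu)'\|^2$. For $h\le1$ its inverse $S$ satisfies
\begin{equation}\label{S}
\|Sv-v\|\le C\eta(h)\|v\|_h .
\end{equation}
\end{lem}

\begin{proof}
In view of \eqref{G}, only surjectivity and \eqref{S} need a proof. For $v\in H_0^1(\R_+)$ and $0<s<1$, the function $u_s=\ell\sum_{n\ge0}s^nF^{*n}*v'$ is supported in $\R_+$, and $\hat u_s=i\ell p\hat v/(1-s\hat F)$. Since $|1-\hat F|\le2|1-s\hat F|$, dominated convergence gives $\hat u_s\to\hat v/\hat G$ in $L^2$ as $s\to1$. The limit of $u_s$ is a preimage of $v$.

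Next, $|1-\hat G(p)|\le2\eta(|p|)$. Also $\eta\le1$, $\eta(|p|)\le\eta(h)(1+|p|/h)$ and $h\le C\eta(h)$. Therefore
\begin{equation}\label{symb}
|1/\hat G(p)-1|\le C\bigl(\eta(|p|)+|p|\bigr)\le C\eta(h)(1+|p|/h),
\end{equation}
which gives \eqref{S}.
\end{proof}

\subsection{Bounds for the ground state}

Set $A_\ve(\xi)=h^{1/2}\phi_0(h\xi)$.

\begin{lem}\label{Lgs}
For small $\ve$, $E_\ve$ is a simple eigenvalue, $E_\ve=h^2(\Lambda_0+o(1))$, and the rest of the spectrum of $H_\ve$ lies above $h^2(\Lambda_1-o(1))$. With a suitable choice of sign, the real normalized eigenfunction $\phi_\ve$ satisfies
\begin{gather}
\|T\phi_\ve-A_\ve\|_h\to0,\qquad\|(1+h\xi)(\phi_\ve-A_\ve)\|\to0,\label{conv}\\
\int\min(1,p^4)|\hat\phi_\ve|^2dp\le Ch^3 .\label{hf}
\end{gather}
\end{lem}

\begin{proof}
Since $\omega_1\le\frac\theta2p^2$, the first two min-max values of $H_\ve$ do not exceed $h^2\Lambda_0$ and $h^2\Lambda_1$. They are eigenvalues, because the convolution is relatively compact with respect to $1+\alpha\ve\xi$, so that the essential spectrum is $[1,\infty)$.

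Let $u$ be one of the two normalized eigenfunctions, and $v=Tu$. Denote by a tilde the dilation $\tilde u(q)=h^{-1/2}u(q/h)$. Then
$$
h^{-2}\langle H_\ve u,u\rangle=\tfrac\theta2\|\tilde v'\|^2+\alpha\int q\,\tilde u^2dq\le\Lambda_1,
$$
and $\|\tilde u-\tilde v\|\to0$ by \eqref{S}. Along a subsequence $\tilde v$ converges weakly in $H^1_0$, and $\tilde u$ converges to the same limit strongly in $L^2$. Both terms of the energy are lower semicontinuous. So the limit of the first eigenfunction is $\pm\phi_0$. The limit of the second one is orthogonal to $\phi_0$, and has Airy energy at least $\Lambda_1$. This proves the claims about the spectrum. For the first eigenfunction each of the two terms of the energy must converge, which gives the first relation in \eqref{conv}.

Apply \eqref{ims} to $\phi_\ve$ with $\chi=\min(h|\xi|,N)$. The eigenvalue equation yields $\int(\alpha h\xi-\Lambda_0)\chi^2\phi_\ve^2\,d\xi\le C$, uniformly in $N$. Hence $\int(h\xi)^3\phi_\ve^2\,d\xi\le C$, and the second relation in \eqref{conv} follows by interpolation.

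In particular, $g=(E_\ve-\alpha\ve\xi)\phi_\ve$ has norm $O(h^2)$, and
\begin{equation}\label{weak}
Q_1(\phi_\ve,u)=\langle g,u\rangle\qquad\text{for all }u\in L^2(\R_+).
\end{equation}
Take $u=\phi_\ve-\phi_\ve(\cdot-s)$ with $s>0$. By \eqref{om},
\begin{equation}\label{shift}
\|\phi_\ve-\phi_\ve(\cdot-s)\|\le C(1+|s|)h .
\end{equation}
Thus $\int\omega_1(p)(1-\cos ps)|\hat\phi_\ve|^2dp\le Ch^3$ for $0<s<1$. Integration in $s$ gives \eqref{hf}.
\end{proof}

\subsection{The second term of the eigenvalue}

\begin{prop}\label{P1}
If $\int|\xi|^3I\,d\xi<\infty$, then $q_0<\infty$ and $E_\ve=\ve^{2/3}\Lambda_0-\alpha q_0\ve+o(\ve)$. Otherwise $E_\ve=\ve^{2/3}\Lambda_0-(1+o(1))D_\ve$ and $D_\ve/\ve\to\infty$. In both cases $D_\ve=o(\ve^{2/3})$.
\end{prop}

\begin{proof}
{\it Step 1.} Write $\phi=\phi_\ve$, $A=A_\ve$, $v=T\phi$ and $V=h^2\Lambda_0-\alpha\ve\xi$, so that $-\frac\theta2A''=VA$ on $\R_+$. By Lemma \ref{LT},
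$$
Q_1(\phi,SA)=\tfrac\theta2\langle v',A'\rangle=\langle v,VA\rangle .
$$
Comparing this with \eqref{weak} for $u=SA$, we get the exact identity
$$
(h^2\Lambda_0-E_\ve)\langle\phi,SA\rangle=\langle V\phi,(S-1)A\rangle+\langle(S-1)v,VA\rangle .
$$
By \eqref{S} and \eqref{conv}, $\langle\phi,SA\rangle\to1$ and the right-hand side equals $2\langle(S-1)A,VA\rangle+o(h^2\eta(h))$.

Now write $S-1=(1-T)+S(1-T)^2$. By \eqref{symb} and dominated convergence,
$$
\|S(1-T)^2A\|^2\le C\eta(h)^2\int(1+|p|)^2\eta(h|p|)^2|\hat\phi_0|^2dp=o(\eta(h)^2).
$$
Since $(1-T)A\in H^1_0(\R_+)$, the remaining term is
$$
Z_\ve:=2\langle(1-T)A,VA\rangle=\theta\langle(1-T)A',A'\rangle=h^2\int G(s)\Gamma(hs)\,ds,
$$
where $\Gamma(t)=\frac\theta2\|\phi_0'-\phi_0'(\cdot-t)\|^2_{L^2(\R)}$. Multiplying the Airy equation by $\phi_0'$ and integrating gives $\frac\theta2\phi_0'(0)^2=\alpha$. Hence $\Gamma(t)=\alpha t+O(t^2)$ as $t\downarrow0$, and $\Gamma(t)\asymp\min(1,t)$ on $\R_+$. So $Z_\ve\asymp h^2\eta(h)$, and
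\begin{equation}\label{Z}
h^2\Lambda_0-E_\ve=(1+o(1))Z_\ve .
\end{equation}

{\it Step 2.} The function $\Theta$ is even, $\Theta(0)=\Theta'(0)=0$, and $\Theta''=\Gamma/\theta$ on $\R_+$. This gives the properties of $\Theta$ stated in Section \ref{s2}. Thus $D_\ve\asymp\ve\int I(\xi)\,\xi^2\min(|\xi|,1/h)\,d\xi$. Consequently $D_\ve=o(h^2)$, and $D_\ve/\ve$ is bounded or tends to infinity according as the third moment is finite or not. Furthermore,
\begin{equation}\label{DZ}
D_\ve=\tfrac\theta2\|A'\|^2-Q_1(A)=\tfrac\theta2\bigl(\|A'\|^2-\|TA'\|^2\bigr)=Z_\ve-\tfrac\theta2\|(1-T)A'\|^2 .
\end{equation}

If $q_0<\infty$, then $Z_\ve/\ve\to\alpha q_0$ by dominated convergence. Also $D_\ve\le Z_\ve$, so the third moment is finite.

Let $q_0=\infty$. The function $\phi_0'$ is bounded, integrable and of bounded variation on $\R$. Therefore
$$
|\langle\phi_0'-\phi_0'(\cdot-t_1),\phi_0'-\phi_0'(\cdot-t_2)\rangle|\le C\min(1,t_1,t_2)\qquad(t_1,t_2>0).
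$$
Integrating against $G\otimes G$, and using $\bar G\to0$ and $\int\bar G=\infty$, we obtain
$$
\|(1-T)A'\|^2\le Ch^3\int_0^{1/h}\bar G^2d\xi=o(h^2\eta(h)).
$$
By \eqref{DZ}, $D_\ve\sim Z_\ve\gg\ve$, so the third moment is infinite. Together with \eqref{Z} this proves the proposition.
\end{proof}

\section{Dimension reduction near the minimum point}\label{s4}

In this section $o(1)$ denotes quantities that tend to zero with $\ve$, uniformly in the functions involved.

\subsection{Energy in the half-space}

For $w\in L^2(\R^d_+)$ with $\int y_dw^2dy<\infty$ put
$$
\mathcal G_\ve(w)=Q(w)+\int(\alpha\ve y_d-E_\ve)w^2dy,\qquad\mathcal W_\ve(w)=\frac{\ve^2}2\int(By'\cdot y')w^2dy .
$$
Decompose $w=\psi_w(y')\phi_\ve(y_d)+w^\perp$, where $\psi_w=\int w\phi_\ve\,dy_d$. Let $\sigma=h^{3/4}$.

\begin{lem}\label{Lflat}
For small $\ve$,
\begin{gather}
\mathcal G_\ve(w)\ge(1-o(1))\frac\theta2\int_{|p'|\le\sigma}|p'|^2|\hat\psi_w|^2dp'+c\,\sigma^2\!\int_{|p'|>\sigma}|\hat\psi_w|^2dp'+ch^2\|w^\perp\|^2,\label{f1}\\
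\int_{|p_d|>1}|\hat w|^2dp\le C\bigl(\mathcal G_\ve(w)+\ve\|w\|^2\bigr),\label{f2}\\
\mathcal G_\ve(\psi\otimes\phi_\ve)\le\tfrac\theta2\|\nabla\psi\|^2\qquad\text{for }\psi\in H^1(\R^{d-1}).\label{f3}
\end{gather}
\end{lem}

\begin{proof}
After the Fourier transform in $y'$, $\mathcal G_\ve$ is the integral over $p'$ of the forms
$$
\mathcal G_{p'}(v)=\langle(H_\ve-E_\ve)v,v\rangle+\omega(p',0)\|v\|^2+\int\omega_2(p)|\hat v(p_d)|^2dp_d
$$
on $L^2(\R_+)$, where $\omega_2(p)=\omega(p)-\omega(p',0)-\omega(0,p_d)$. Write $v=b\phi_\ve+v^\perp$ with $v^\perp\perp\phi_\ve$.

If $|p'|>\sigma$, then \eqref{om} and $E_\ve=o(\sigma^2)$ give
\begin{equation}\label{big}
\mathcal G_{p'}(v)\ge\int(\omega-E_\ve)|\hat v|^2dp_d\ge c\int\bigl(\sigma^2+\min(1,p_d^2)\bigr)|\hat v|^2dp_d .
\end{equation}

Let $|p'|\le\sigma$. The spectral gap in Lemma \ref{Lgs} implies
$$
\langle(H_\ve-E_\ve)v,v\rangle\ge c\langle H_\ve v^\perp,v^\perp\rangle\ge c'\mathcal N(v^\perp),\qquad\mathcal N(v):=\int\bigl(h^2+\min(1,p_d^2)\bigr)|\hat v|^2dp_d .
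$$
We have
$$
\omega_2(p)=p_d\,p'\cdot\int_0^1\!\!\int_0^1\nabla_{p'}\partial_{p_d}\omega(sp',s'p_d)\,ds\,ds' ,
$$
and the integrand is bounded, continuous and zero at the origin. Also $|\omega_2|\le C|p'|$, since $\nabla\omega$ is bounded. Treating $|p_d|\le h^{1/4}$ and $|p_d|>h^{1/4}$ separately, we find
$$
|\omega_2(p)|\le|p'|\bigl(o(1)\min(1,|p_d|)+Ch^{-1/4}\min(1,p_d^2)\bigr).
$$
As $\sigma h^{-1/4}\to0$, it follows that
$$
\int|\omega_2||\widehat{v^\perp}|^2dp_d\le o(1)\bigl(|p'|^2\|v^\perp\|^2+\mathcal N(v^\perp)\bigr).
$$
By $Q_1(\phi_\ve)\le Ch^2$ and \eqref{hf}, it also follows that $\|\omega_2(p',\cdot)\hat\phi_\ve\|\le|p'|\,(o(h)+Ch^{5/4})$. So the cross term between $b\phi_\ve$ and $v^\perp$ is at most $o(1)(|p'|^2|b|^2+h^2\|v^\perp\|^2)$. For the diagonal term we use that $|\hat\phi_\ve|^2$ is even. This gives, for every $p'$,
\begin{equation}\label{diag}
\int\omega_2|\hat\phi_\ve|^2dp_d=-\frac12\int K(z)(1-\cos p'\!\cdot z')\,\|\phi_\ve-\phi_\ve(\cdot-z_d)\|^2dz .
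\end{equation}
By \eqref{shift} and dominated convergence this is $o(1)|p'|^2$. Finally $\omega(p',0)=(1+o(1))\frac\theta2|p'|^2$. Altogether,
\begin{equation}\label{small}
\mathcal G_{p'}(v)\ge(1-o(1))\tfrac\theta2|p'|^2|b|^2+c\,\mathcal N(v^\perp)\qquad(|p'|\le\sigma).
\end{equation}
Integrating \eqref{big} and \eqref{small} in $p'$ we get \eqref{f1}. Together with \eqref{hf} they also give \eqref{f2}. Since \eqref{diag} is nonpositive, $\mathcal G_{p'}(\phi_\ve)\le\omega(p',0)\le\frac\theta2|p'|^2$, which is \eqref{f3}.
\end{proof}

\subsection{Straightening the boundary}

\begin{lem}\label{Lshear}
Let $\Phi:\R^{d-1}\to\R$ have Lipschitz constant $\tau$, let $w\in L^2(\R^d)$, and put $u(y)=w(y',y_d-\Phi(y'))$. If $R\ge1$ and $\tau R\le1$, then
$$
|Q(u)-Q(w)|\le C\tau R\,Q(w)+2\sup_{|p|\ge R}|\hat K(p)|\int_{|p_d|>1}|\hat w|^2dp .
$$
\end{lem}

\begin{proof}
Split $w=w_1+w_2$ and $u=u_1+u_2$ according to $|p_d|\le R$ and $|p_d|>R$. These splittings are orthogonal for $Q$. The shear multiplies the Fourier transform in $y_d$ by $e^{-ip_d\Phi(y')}$, so it maps $w_j$ to $u_j$. In particular $\|u_2\|=\|w_2\|$, and hence $|Q(u_2)-Q(w_2)|\le2\sup_{|p|\ge R}|\hat K|\,\|w_2\|^2$.

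For the low frequencies, a change of variables gives
$$
Q(u_1)=\frac12\iint K(z)\,|w_1(y'+z',y_d+z_d-\Delta)-w_1(y)|^2dy\,dz,\qquad\Delta=\Phi(y'+z')-\Phi(y').
$$
The shift $\Delta$ does not depend on $y_d$, and $|\Delta|\le\tau|z'|$. By the triangle inequality in $L^2(K\,dy\,dz)$ and \eqref{om},
$$
|Q(u_1)^{1/2}-Q(w_1)^{1/2}|\le C\tau\|\partial_{y_d}w_1\|\le C\tau R\,Q(w_1)^{1/2}.\qedhere
$$
\end{proof}

\begin{lem}\label{Lloc}
Let $u\in L^2(\Omega/\ve)$ be supported in $\{|\ve y|\le\tau\}$, where $\tau\le2\ve^{1/4}$. Define its straightening $w(y)=u(y',y_d+f(\ve y')/\ve)$. Then
\begin{multline*}
\bigl|\mathcal F_\ve(u)-E_\ve\|u\|^2-\mathcal G_\ve(w)-\mathcal W_\ve(w)\bigr|\\
\le o(1)\bigl(\mathcal G_\ve(w)+\mathcal W_\ve(w)+\ve\|w\|^2\bigr)+C\tau\ve^{2/3}|\ln\ve|\,\|w\|^2 .
\end{multline*}
\end{lem}

\begin{proof}
On $\{|x'|\le\tau\}$ the function $f$ has Lipschitz constant $O(\tau)$. Extend it to $\R^{d-1}$ with the same constant, and apply Lemma \ref{Lshear} with $\Phi=f(\ve\,\cdot)/\ve$ and $R=|\ln\ve|$. The supremum of $|\hat K|$ is $o(1)$ by the Riemann--Lebesgue lemma, and the integral next to it is bounded by \eqref{f2}. For the potential we have, when $|x|\le\tau$,
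\begin{equation}\label{pot}
m(x)=(\alpha+O(\tau))\bigl(x_d-f(x')\bigr)+(1+o(1))\tfrac12Bx'\cdot x' .
\end{equation}
It remains to use $Q(w)+\alpha\ve\int y_dw^2dy=\mathcal G_\ve(w)+E_\ve\|w\|^2$ and $E_\ve\le C\ve^{2/3}$.
\end{proof}

For $\tau=2\ve^{2/5}$ the last term in Lemma \ref{Lloc} is $o(\ve)\|w\|^2$. For $\tau=2\ve^{1/4}$ it is $o(\ve^{4/5})\|w\|^2$.

\subsection{Upper bounds}

Denote by $\mathcal F_0$ the quadratic form of $\mathcal L_0$.

\begin{lem}\label{Lup}
For every $k$, $\limsup_{\ve\to0}(\lambda_\ve^{(k)}-E_\ve)/\ve\le\mu^{(k)}$.
\end{lem}

\begin{proof}
Let $\psi$ range over the unit sphere of a $k$-dimensional subspace of $C_c^\infty(\R^{d-1})$. Choose Lipschitz functions with $\chi^2+\tilde\chi^2=1$, $\chi=1$ near $0$ and $\operatorname{supp}\chi\subset(-1,1)$. Set
$$
w_0=\ve^{(d-1)/4}\psi(\ve^{1/2}y')\phi_\ve(y_d),\qquad w=\chi(\ve^{3/5}y_d)\,w_0 .
$$
Then $\|w\|\to1$ by \eqref{conv}, and $\mathcal W_\ve(w)\le\frac\ve2\int(Bt\cdot t)\psi^2dt$. The form $\mathcal G_\ve$ is nonnegative by \eqref{f1}. So \eqref{ims}, applied to both cut-offs, and \eqref{f3} give
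$$
\mathcal G_\ve(w)\le\mathcal G_\ve(w_0)+O(\ve^{6/5})\le\ve\tfrac\theta2\|\nabla\psi\|^2+o(\ve).
$$
The function $w$ is the straightening of some $u\in L^2(\Omega/\ve)$, linear in $\psi$ and supported in $\{|\ve y|\le2\ve^{2/5}\}$. By Lemma \ref{Lloc}, $\mathcal F_\ve(u)-E_\ve\|u\|^2\le\ve\mathcal F_0(\psi)+o(\ve)$. The claim follows from the min-max principle, since $C_c^\infty$ is a form core for $\mathcal L_0$.
\end{proof}

\subsection{Compactness and the $\Gamma$-$\liminf$ inequality}

Take a partition $\chi_1^2+\chi_2^2+\chi_3^2=1$ with $\chi_j\ge0$. The supports lie, respectively, in $\{|x|\le2\ve^{2/5}\}$, $\{\ve^{2/5}\le|x|\le2\ve^{1/4}\}$ and $\{|x|\ge\ve^{1/4}\}$, and the Lipschitz constants in $y=x/\ve$ are $O(\ve^{3/5})$. For $u\in L^2(\Omega/\ve)$, let $w$ be the straightening of $\chi_1u$, and define the linear map
$$
(\pi_\ve u)(t)=\ve^{-(d-1)/4}\psi_w(t/\ve^{1/2}).
$$

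\begin{prop}\label{Pcomp}
Let $\|u_\ve\|=1$ and $\mathcal F_\ve(u_\ve)\le E_\ve+C\ve$. Then $\|u_\ve-\chi_1u_\ve\|\to0$, $\|w_\ve^\perp\|\to0$, and $\pi_\ve u_\ve$ converges in $L^2(\R^{d-1})$ along a subsequence. If $\pi_\ve u_\ve\to\psi$, then $\|\psi\|=1$ and
$$
\liminf_{\ve\to0}\ve^{-1}\bigl(\mathcal F_\ve(u_\ve)-E_\ve\bigr)\ge\mathcal F_0(\psi).
$$
\end{prop}

\begin{proof}
By \eqref{ims}, $\mathcal F_\ve(u_\ve)=\sum_j\mathcal F_\ve(\chi_ju_\ve)+O(\ve^{6/5})$. By \eqref{pot} and the uniqueness of the minimum, $m(x)\ge c|x|^2$ in $\Omega$. Hence $\mathcal F_\ve(\chi_3u_\ve)\ge(E_\ve+c\ve^{1/2})\|\chi_3u_\ve\|^2$.

Let $w_2$ be the straightening of $\chi_2u_\ve$. At each point of its support, either $|\ve y'|\ge\frac12\ve^{2/5}$ or $\ve y_d\ge\frac12\ve^{2/5}$. Therefore
$$
\|w_2\|^2\le C\ve^{-4/5}\mathcal W_\ve(w_2)+C\ve^{-2/5}\bigl(\mathcal G_\ve(w_2)+E_\ve\|w_2\|^2\bigr).
$$
Since $\ve^{-2/5}E_\ve\to0$, this gives $\mathcal G_\ve(w_2)+\mathcal W_\ve(w_2)\ge c\ve^{4/5}\|w_2\|^2$. Applying Lemma \ref{Lloc} to $\chi_1u_\ve$ and $\chi_2u_\ve$, we arrive at
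\begin{equation}\label{low}
\mathcal F_\ve(u_\ve)-E_\ve\ge(1-o(1))\bigl(\mathcal G_\ve(w_\ve)+\mathcal W_\ve(w_\ve)\bigr)+c\ve^{4/5}\bigl(1-\|\chi_1u_\ve\|^2\bigr)-o(\ve).
\end{equation}
So $\|u_\ve-\chi_1u_\ve\|^2\le1-\|\chi_1u_\ve\|^2\to0$ and $\mathcal G_\ve(w_\ve)+\mathcal W_\ve(w_\ve)\le C\ve$. By \eqref{f1}, $\|w^\perp_\ve\|^2\le Ch$. Thus $\psi_\ve=\pi_\ve u_\ve$ has norm tending to $1$. Again by \eqref{f1}, $\int_{|p'|>\ve^{-1/4}}|\hat\psi_\ve|^2dp'\le C\ve^{1/2}$ and
$$
\frac{\mathcal G_\ve(w_\ve)+\mathcal W_\ve(w_\ve)}\ve\ge(1-o(1))\frac\theta2\int_{|p'|\le\ve^{-1/4}}|p'|^2|\hat\psi_\ve|^2dp'+\frac12\int(Bt\cdot t)\psi_\ve^2\,dt .
$$
Hence both $\psi_\ve$ and $\hat\psi_\ve$ are tight in $L^2$, which implies compactness. The $\liminf$ inequality follows from \eqref{low} and Fatou's lemma.
\end{proof}

\subsection{Proofs of Theorems \ref{T1}, \ref{T2} and Corollary \ref{C}}

By Lemma \ref{Lup}, Proposition \ref{Pcomp} applies to all normalized linear combinations of the first $k$ eigenfunctions $u^{(j)}_\ve$ with fixed coefficients. Pass to a subsequence along which the numbers $(\lambda^{(j)}_\ve-E_\ve)/\ve$ converge and $\pi_\ve u_\ve^{(j)}\to\psi^{(j)}$, for $j\le k$. Limits of normalized combinations have norm one, so the $\psi^{(j)}$ are orthonormal. On the span of $\psi^{(1)},\dots,\psi^{(j)}$ the Rayleigh quotient of $\mathcal F_0$ does not exceed $\lim(\lambda_\ve^{(j)}-E_\ve)/\ve$. By the min-max principle this limit is at least $\mu^{(j)}$, which proves \eqref{red}.

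It also follows that $\mathcal F_0(\psi^{(j)})\le\mu^{(j)}$. By induction on $j$, $\psi^{(j)}$ is an eigenfunction with eigenvalue $\mu^{(j)}$. The formula for $\rho_\ve^{(k)}$ now follows from Proposition \ref{Pcomp} and \eqref{conv}, with a diagonal subsequence to treat all $k$. Theorem \ref{T1} is proved. Combining it with Proposition \ref{P1} we obtain Theorem \ref{T2}.

If the second moment is finite, Corollary \ref{C} is contained in Theorem \ref{T2}. If it is infinite, let $K_R=M_R^{-1}K\mathbf 1_{|z|<R}$ with $M_R=\int_{|z|<R}K\,dz$. The form $\mathcal F_\ve$ is at least $M_R$ times the corresponding form for $K_R$. As $R\to\infty$, $M_R\to1$ and the constant $\Lambda_0$ of $K_R$ tends to infinity. Theorem \ref{T2} for $K_R$ therefore shows that $\lambda_\ve^{(k)}/\ve^{2/3}\to\infty$. \qed

\section{Complete asymptotic expansion}\label{s5}

In this section the hypotheses of Theorem \ref{T3} hold and $\delta=\ve^{1/6}$. We use three spaces.
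\begin{itemize}
\item $\mathcal R$ consists of the functions $\varphi$ with $\xi^n\varphi\in L^2(\R_+)$ for all $n\ge0$.
\item $\mathcal S$ consists of the restrictions of Schwartz functions to $[0,\infty)$.
\item $\mathcal V$ is the linear span of the eigenfunctions of $\mathcal L_0$. Its elements are polynomials times a fixed Gaussian, so it is invariant under $t_j$ and $\partial_{t_j}$.
\end{itemize}
Tensor products of these spaces are algebraic.

\subsection{The equation for boundary layers}

Let $R_0v=v-\int_0^\infty I(\xi-\zeta)v(\zeta)\,d\zeta$ for $\xi>0$. Note that $R_01$ and $R_0\xi$ belong to $\mathcal R$. For continuous, compactly supported kernels, a solvability result like the next one is proved in \cite[Section 4.2]{RR} by means of barriers.

\begin{lem}\label{Lbl}
For every $g\in\mathcal R$ there is exactly one pair $(\varphi,c)\in\mathcal R\times\R$ such that $R_0(\varphi+c)=g$. If $g=R_0(\xi+q_0)$, then $c=0$.
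\end{lem}

\begin{proof}
Put $F^\dagger v(\xi)=\int v(\xi+s)F(ds)$ and $U=\sum_{n\ge0}F^{*n}$. By subadditivity of the renewal function, $U[0,s]\le C(1+s)$. Hence $1-F^\dagger$ is a bijection of $\mathcal R$, with inverse $g\mapsto\int g(\cdot+s)U(ds)$.

Read \eqref{WH} as an identity of measures and evaluate it on $(\xi,\infty)$. This gives $\ell(1-F^\dagger)G=\int_\xi^\infty I$. Since $G\to0$ at infinity, iteration shows that $G$ decays faster than any power. So $F$ has all moments.

By \eqref{WH}, $R_0v=(1-F^\dagger)(v-F*v)$. For $v=\varphi+c$ on $\R_+$ we have $v-F*v=\ell(T\varphi)'+c\ell G\in\mathcal R$. Our equation is therefore equivalent to
$$
(T\varphi)'+cG=g_1,\qquad g_1:=\ell^{-1}(1-F^\dagger)^{-1}g .
$$
Integration shows that necessarily $c=\int g_1$. Then $v_1=\int_0^\xi(g_1-cG)$ lies in $H^1_0(\R_+)$, with $v_1,v_1'\in\mathcal R$, and the only solution is $\varphi=Sv_1$. The function $1/\hat G=i\ell p/(1-\hat F)$ is smooth, and $|1-\hat F|\ge c$ for $|p|\ge1$. So all derivatives of $1/\hat G$ are $O(1+|p|)$. Thus all derivatives of $\hat\varphi=\hat v_1/\hat G$ are in $L^2$, that is, $\varphi\in\mathcal R$.

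For $v=\xi+q_0$ we have $v-F*v=\ell(1-\bar G+q_0G)$, and $1-F^\dagger$ annihilates constants. So $g_1=q_0G-\bar G$, which has zero integral.
\end{proof}

\begin{rem}\label{same}\rm
In \cite{RR} the constant is defined as the limit $\tilde q$ of a rapidly stabilizing solution $\tilde\varphi$ of $R_0(\xi+\tilde\varphi)=0$. Then $R_0(\xi+q_0)=R_0\bigl((\tilde q-\tilde\varphi)+(q_0-\tilde q)\bigr)$, and Lemma \ref{Lbl} gives $\tilde q=q_0$.
\end{rem}

\subsection{Expansion of the operator}

Near the origin we use normal coordinates $x=X(s,r)=(s,f(s))+r\nu(s)$, where $\nu$ is the inner unit normal. The stretched variables are
$$
t=s/\delta^3,\qquad\xi=r/\delta^6,\qquad q=\delta^2(\xi+q_0).
$$
Fix a smooth cut-off $\chi$ with small support, equal to $1$ near the origin. For $u\in\mathcal V\otimes\mathcal S$ and $\varphi\in\mathcal V\otimes\mathcal R$ set
$$
[u,\varphi](x)=\ve^{-\frac{d-1}4-\frac13}\chi(x)\bigl(u(t,q)+\varphi(t,\xi)\bigr),\qquad x\in\Omega .
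$$
The norm of this function in $L^2(\Omega)$ is $O(1)$, and that of $[0,\varphi]$ is $O(\delta)$.

\begin{lem}\label{Lexp}
There are linear operators $P_n$ on $\mathcal V\otimes\mathcal S$, $R_n$ on $\mathcal V\otimes\mathcal R$, and $C_n:\mathcal V\otimes\mathcal S\to\mathcal V\otimes\mathcal R$, such that for all $u$, $\varphi$ and $N$
$$
\mathcal L_\ve[u,\varphi]=\sum_{n=0}^N\delta^n\bigl[\delta^4P_nu,\;C_nu+R_n\varphi\bigr]+O(\delta^{N+1})\quad\text{in }L^2(\Omega).
$$
They commute with the reflection $t\mapsto-t$ for even $n$, and anticommute with it for odd $n$. The operator $R_0$ is the one defined above, $P_1$, $R_1$, $R_2$ and $C_1$ vanish, and
\begin{gather*}
P_0=\mathcal A,\qquad P_2=\mathcal L_0-\alpha q_0,\qquad P_3=q\,\beta\cdot t,\\
P_4=\tfrac12\partial_{x_d}^2m(0)\,q^2-\tfrac{\theta_4}{24}\partial_q^4-\tfrac\theta2(\Delta r)(0)\,\partial_q,\\
C_0u=u(t,0)\,R_01,\qquad C_2u=\partial_qu(t,0)\,R_0(\xi+q_0).
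\end{gather*}
Here $\mathcal A$ is understood as a differential expression. Moreover, $C_3u$ depends only on $u(t,0)$, and $C_4u$ only on $\partial_q^2u(t,0)$.
\end{lem}

\begin{proof}
Put $K_\ve=\ve^{-d}K(\cdot/\ve)$. Outside any fixed neighborhood of the origin, the $L^1$ norm of $K_\ve$ and the $L^2$ norm of $[u,\varphi]$ are $O(\delta^\infty)$. So we may work in a small neighborhood where $\chi=1$.

{\it Step 1.} For $\rho=w\circ X^{-1}$ and $x=X(s,r)$ we claim that
\begin{equation}\label{cv}
K_\ve*\rho(x)=\int K(Dz)\,w(s+\ve\Xi z,\,r+\ve z_d)\,j\,dz .
\end{equation}
The matrices $D$, $\Xi$ and the scalar $j$ are smooth functions of $(s,r,\ve z)$, with $D=\Id$, $\Xi z=z'$ and $j=1$ at the origin. In the radial case one can take $D\equiv\Id$.

For a general kernel, substitute $X(s+\ve z',r+\ve z_d)$ for the variable of integration. For a radial kernel, consider $|X(\tilde s,\tilde r)-X(s,r)|^2-(\tilde r-r)^2$. This function and its gradient in $\tilde s$ vanish at $\tilde s=s$, because $\nu(s)$ is orthogonal to $\partial_sX(s,\tilde r)$. So it equals $Y(\tilde s-s)\cdot(\tilde s-s)$, with a smooth symmetric matrix $Y(s,r,\tilde s,\tilde r)$ and $Y(0)=\Id$. Take $\ve z'=Y^{1/2}(\tilde s-s)$ and $\ve z_d=\tilde r-r$ as new variables. Then $|X(\tilde s,\tilde r)-x|=\ve|z|$, and \eqref{cv} holds with $D\equiv\Id$.

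{\it Step 2.} In the variables $(t,\xi)$, the function $w$ in \eqref{cv} is evaluated at $(t+\delta^3\Xi z,\xi+z_d)$, and the coefficients at $(\delta^3t,\delta^6\xi,\delta^6z)$. Let $w=\psi(t)v(\xi)$ with $\psi\in\mathcal V$. Expand $\psi$, $j$ and $K(Dz)$ by Taylor's formula in powers of $\delta^3$. No derivative falls on $v$, and in the radial case none falls on $K$. We obtain a series $\sum_i\delta^{3i}\mathcal K_iw$ with $\mathcal K_0w=\psi\,(I*v)$. Each $\mathcal K_i$ is a finite sum of products of three factors: a polynomial differential operator in $t$, a power of $\xi$, and a convolution in $\xi$ with an $L^1$ kernel having all moments.

Since $\psi$ is a Schwartz function and $|\Xi z|\le C|z|$, the remainder after $N$ terms is bounded for $\xi>0$ by
$$
C\delta^{3N}(1+|t|)^{-d}(1+\xi)^{L}\int K_N(z)\,|v(\xi+z_d)|\,dz .
$$
Here $L$ depends on $N$, and $K_N\ge0$ is an $L^1$ function with all moments. Suppose that $v\in\mathcal R$, or that $v$ is supported in $\{\xi<0\}$ and polynomially bounded. Then $\mathcal K_iw\in\mathcal V\otimes\mathcal R$ on $\{\xi>0\}$, and the remainder is $O(\delta^{3N})$ in $L^2(dt\,d\xi)$. Adding the Taylor expansion of $m(X(\delta^3t,\delta^6\xi))$, which starts at order $\delta^6$, we obtain the operators $R_n$.

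{\it Step 3.} Extend $u$ to a Schwartz function of $q\in\R$, and let $\rho$ be the resulting smooth extension of $[u,0]$. In $\Omega$,
$$
\mathcal L_\ve[u,0]=(\rho-K_\ve*\rho+m\rho)+K_\ve*(\mathbf 1_{\xi<0}\,\rho).
$$
In the last term expand $u(t,\delta^2(\xi+q_0))$ at $q=0$ and apply Step 2. This gives
$$
C_nu=\sum_{3i+2l=n}\frac1{l!}\,\mathcal K_i\bigl(\mathbf 1_{\xi<0}\,(\xi+q_0)^l\,\partial_q^lu(t,0)\bigr),
$$
and hence the stated properties of $C_0,\dots,C_4$. For the first term,
$$
\rho-K_\ve*\rho=-\sum_{l=1}^L\frac{\ve^{2l}}{(2l)!}\int K(z)(z\cdot\nabla)^{2l}\rho\,dz+O\bigl(\ve^{2L+2}\|\rho\|_{H^{2L+2}}\bigr),
$$
and the remainder is $O(\delta^{4L+4})$. Write these differential operators and $m$ in the variables $(t,q)$, and expand their coefficients. The resulting polynomial growth is absorbed by $u$, and we obtain the operators $P_n$. Their first terms are read off from $\ve\partial_{x_d}=\delta^2\partial_q+O(\delta^3)$, $\ve\nabla_{x'}=O(\delta^3)$ and
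\begin{align*}
\ve^2\Delta&=\delta^4\partial_q^2+\delta^6\Delta_t+\delta^8(\Delta r)(0)\partial_q+O(\delta^9),\\
m&=\delta^4\alpha q+\delta^6\bigl(\tfrac12Bt\cdot t-\alpha q_0\bigr)+\delta^7q\,\beta\cdot t+\tfrac12\delta^8\partial^2_{x_d}m(0)q^2+O(\delta^9).
\end{align*}
In all these expansions each factor $t_j$ or $\partial_{t_j}$ carries an odd power of $\delta$, and every other factor carries an even power. This proves the assertion about the reflection.
\end{proof}

\subsection{Construction of approximate eigenfunctions}

Let $\mu$ be an eigenvalue of $\mathcal L_0$ of multiplicity $\varkappa$, and let the row $\Psi=(\psi_1,\dots,\psi_\varkappa)$ be a real orthonormal basis of its eigenspace. We look for rows $u=\sum\delta^nu_n$, $\varphi=\sum\delta^n\varphi_n$ and a $\varkappa\times\varkappa$ matrix $M=\sum\delta^nM_n$ that formally solve $\mathcal L_\ve[u,\varphi]=\delta^4[u,\varphi]M$. Take
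$$
M_0=\Lambda_0\Id,\qquad M_1=0,\qquad M_2=(\mu-\alpha q_0)\Id .
$$
By Lemma \ref{Lexp}, it suffices to solve for every $n$ the equations
\begin{gather}
(\mathcal A-\Lambda_0)u_n+(\mathcal L_0-\mu)u_{n-2}+\sum_{j=3}^n(P_ju_{n-j}-u_{n-j}M_j)=0,\label{bulk}\\
R_0\bigl(\varphi_n+u_n(t,0)\bigr)=-\partial_qu_{n-2}(t,0)R_0(\xi+q_0)-\sum_{j=3}^n(C_ju_{n-j}+R_j\varphi_{n-j})+\!\!\sum_{i+j=n-4}\!\!\varphi_iM_j .\label{layer}
\end{gather}
Terms with negative indices are zero. Write $u_n=\Psi_n(t)\phi_0(q)+u_n^\perp$, where $u_n^\perp$ is orthogonal to $\phi_0$ in $q$. Recall that for $g\in\mathcal S$ the problem $(\mathcal A-\Lambda_0)v=g$, $v(0)=c$, is solvable in $\mathcal S$ exactly when $\langle g,\phi_0\rangle=-\frac\theta2c\,\phi_0'(0)$. The solution is unique up to a multiple of $\phi_0$.

The equations with $n\le2$ are satisfied by $u_0=\Psi\phi_0$, $u_1^\perp=u_2^\perp=0$, $\varphi_0=\varphi_1=0$, and by the $\varphi_2$ given by Lemma \ref{Lbl}. Let $n\ge3$. Suppose that we know $u_i$ for $i\le n-3$, and $u_i^\perp$, $\varphi_i$, $M_i$ for $i\le n-1$.

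By Lemma \ref{Lbl}, equation \eqref{layer} determines $u_n(t,0)$. The first term on its right-hand side does not contribute to this value, so $\Psi_{n-2}$ is not needed here. The solvability condition for \eqref{bulk} then takes the form
$$
(\mathcal L_0-\mu)\Psi_{n-2}-\Psi M_n=\text{a known element of }\mathcal V^\varkappa .
$$
It has a unique solution $(\Psi_{n-2},M_n)$ with the entries of $\Psi_{n-2}$ in $\mathcal V$ and orthogonal to $\ker(\mathcal L_0-\mu)$. After that, \eqref{bulk} determines $u_n^\perp$ and \eqref{layer} determines $\varphi_n$. This completes the induction.

If $\varkappa=1$, then $\Psi$ is even or odd. By Lemma \ref{Lexp} and induction, $u_n$ and $\varphi_n$ have the parity of $\Psi$ for even $n$ and the opposite parity for odd $n$, and $M_n=0$ for odd $n$.

\begin{lem}\label{LM}
$M_3=0$ and $M_4=\Lambda_*\Id$.
\end{lem}

\begin{proof}
We have $u_0(t,0)=u_1(t,0)=0$, $\phi_0''(0)=0$ and $\varphi_0=\varphi_1=0$. So both sums in \eqref{layer} vanish for $n=3,4$, and $u_3(t,0)=u_4(t,0)=0$.

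The function $v=\phi_0^2$ satisfies $\frac\theta2v'''=4(\alpha q-\Lambda_0)v'+2\alpha v$. Multiplying by $q$ and by $q^2$ and integrating, we find
$$
\bar q:=\int q\phi_0^2\,dq=\frac{2\Lambda_0}{3\alpha},\qquad\int q^2\phi_0^2\,dq=\frac{8\Lambda_0^2}{15\alpha^2}.
$$
Hence
$$
\langle\phi_0^{(4)},\phi_0\rangle=\|\phi_0''\|^2=\frac4{\theta^2}\int(\alpha q-\Lambda_0)^2\phi_0^2\,dq=\frac{4\Lambda_0^2}{5\theta^2}.
$$

For $n=3$ the solvability condition is $(\mathcal L_0-\mu)\Psi_1+\bar q(\beta\cdot t)\Psi=\Psi M_3$. Put $e=B^{-1}\beta$. Differentiating $\mathcal L_0\Psi=\mu\Psi$ in the direction $e$ gives
\begin{equation}\label{comm}
(\mathcal L_0-\mu)\partial_e\Psi=-(\beta\cdot t)\Psi .
\end{equation}
So $(\beta\cdot t)\Psi$ is orthogonal to the eigenspace, $M_3=0$, and $\Psi_1=\bar q\,\partial_e\Psi$ modulo the eigenspace. The condition for $n=4$ now gives
$$
M_4=\langle P_4\phi_0,\phi_0\rangle\Id+\bar q^{\,2}\bigl(\langle(\beta\cdot t)\partial_e\psi_j,\psi_i\rangle\bigr)_{i,j}.
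$$
By \eqref{comm}, the entries of the last matrix equal $-\langle\partial_e\psi_j,(\mathcal L_0-\mu)\partial_e\psi_i\rangle$, so it is symmetric. Its entries are therefore $\frac12\int(\beta\cdot t)\partial_e(\psi_i\psi_j)\,dt$, and the matrix is $-\frac12(\beta\cdot e)\Id$. Since $\langle\phi_0',\phi_0\rangle=0$, we arrive at \eqref{Lstar}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Fix a large $N$, and put $\mathbf v=\sum_{n\le N}\delta^n[u_n,\varphi_n]$ and $M^N=\sum_{n\le N}\delta^nM_n$. By Lemma \ref{Lexp}, \eqref{bulk} and \eqref{layer},
$$
\mathcal L_\ve\mathbf v=\delta^4\mathbf vM^N+O(\delta^{N+1}).
$$
The Gram matrix $\mathsf G$ of $\mathbf v$ has a complete expansion in powers of $\delta$, with leading term $\Id$. To see this, expand the Jacobian of $X$, the lower limit $q=\delta^2q_0$ in the products of regular terms, and $u_n(t,\delta^2(\xi+q_0))$ in the mixed products.

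The row $\mathbf e=\mathbf v\,\mathsf G^{-1/2}$ is orthonormal and satisfies
\begin{equation}\label{quasi}
\mathcal L_\ve\mathbf e=\mathbf e\,\mathsf N(\delta)+O(\delta^{N+1}),
\end{equation}
where $\mathsf N(\delta)$ is the Taylor polynomial of degree $N$ of $\delta^4\mathsf G^{1/2}M^N\mathsf G^{-1/2}$. It is symmetric because $\mathcal L_\ve$ is self-adjoint. The matrices $M_0,\dots,M_4$ are scalar by Lemma \ref{LM}, so
$$
\mathsf N(\delta)=\bigl(\delta^4\Lambda_0+\delta^6(\mu-\alpha q_0)+\delta^8\Lambda_*\bigr)\Id+O(\delta^9).
$$
By Rellich's theorem \cite[Theorem II.6.1]{Ka}, the eigenvalues of a symmetric matrix depending analytically on a real parameter can be labelled so as to be analytic. For small $\delta>0$ their order does not change. Hence the ordered eigenvalues of $\mathsf N(\delta)$ are power series in $\delta$.

Let $\Pi$ be the spectral projection of $\mathcal L_\ve$ onto the $\varkappa$ eigenvalues $\lambda_\ve^{(k)}$ with $\mu^{(k)}=\mu$. By Theorem \ref{T2}(i), the rest of the spectrum of $\mathcal L_\ve$ is at distance at least $c\delta^6$ from the eigenvalues of $\mathsf N(\delta)$. Diagonalizing $\mathsf N(\delta)$ in \eqref{quasi}, we get $(1-\Pi)\mathbf e=O(\delta^{N-5})$. Thus $\Pi\mathbf e$ is a basis of the range of $\Pi$. In this basis the Gram matrix is $\Id+O(\delta^{N-5})$, and the form of $\mathcal L_\ve$ has the matrix $\mathsf N(\delta)+O(\delta^{N-5})$. By the min-max principle, these $\lambda^{(k)}_\ve$ differ from the ordered eigenvalues of $\mathsf N(\delta)$ by $O(\delta^{N-5})$.

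Since $N$ is arbitrary and asymptotic coefficients are unique, this gives the expansion. If $\varkappa=1$, then $\mathsf N(\delta)$ is a truncation of $\delta^4M^N$ and contains only even powers of $\delta$. Theorem \ref{T3} is proved. \qed

\end{document}
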